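\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Div}{\operatorname{Div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Uniqueness for second harmonic generation]{A short proof of uniqueness for Maxwell's equations with second harmonic generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Assylbekov and Zhou: boundary measurements for the time-harmonic Maxwell equations with second harmonic generation determine the permittivity, the permeability and the second order susceptibility. All three are recovered with one family of exponential solutions, built from scalar and vector potentials by Fourier series. Uniqueness for the linear inverse problem is proved along the way rather than quoted.
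\end{abstract}

\maketitle

\section{Introduction}

When intense light of frequency $\omega$ crosses a crystal with no center of symmetry, the polarization acquires a term quadratic in the electric field, and this term radiates at frequency $2\omega$. The effect is called \emph{second harmonic generation}. Its strength depends on the material, so it can be used to image the interior of a body.

Let the body occupy a bounded domain $\Omega\subset\R^3$ with smooth boundary. It is described by a permittivity $\varepsilon$, a permeability $\mu$ and a vector-valued susceptibility $\chi=\chi^{(2)}$. In the model of \cite{AZ2}, the fields at the two frequencies satisfy
\begin{equation}\label{eq:SHG}
\nabla\times E^k=ik\mu H^k,\qquad \nabla\times H^k=-ik(\varepsilon E^k+P^k),\qquad k\in\{\omega,2\omega\},
\end{equation}
where
\[
P^\omega=(\overline{E^\omega}\cdot E^{2\omega})\,\chi,\qquad P^{2\omega}=(E^\omega\cdot E^\omega)\,\chi .
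\]
The dot product is bilinear throughout. The inverse problem asks whether the tangential boundary values of the fields determine $\varepsilon$, $\mu$ and $\chi$.

Questions of this kind go back to Calder\'on \cite{Cal}, whose conductivity problem was solved by Sylvester and Uhlmann \cite{SU} with complex geometrical optics (CGO) solutions. The version for the linear Maxwell equations was posed in \cite{SIC} and solved by Ola, P\"aiv\"arinta and Somersalo \cite{OPS}. Ola and Somersalo \cite{OS} simplified the proof by passing to an $8\times8$ Schr\"odinger system. Their method was extended to manifolds in \cite{KSU} and to $C^1$ coefficients in \cite{CZ}.

Nonlinear coefficients are usually found by expanding the measurements for small data; see for example \cite{KLU,LLLS}. For Maxwell's equations this was done for Kerr media in \cite{AZ1}, for more general intensity-dependent media in \cite{Car}, and for \eqref{eq:SHG} by Assylbekov and Zhou \cite{AZ2}. Lu \cite{Lu} treated \eqref{eq:SHG} with partial data when $\varepsilon$ and $\mu$ are known constants. The purpose of this paper is a simpler proof of the main theorem of \cite{AZ2}.

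\subsection{Direct problem}
Fix $3<p\le6$. Let $\nu$ be the outer unit normal, $\tr(E)=\nu\times E|_{\p\Omega}$ the tangential trace, and $\Div$ the surface divergence. We use the spaces
\begin{align*}
X&=TW^{1-1/p,p}_{\Div}(\p\Omega)=\{f\in W^{1-1/p,p}(\p\Omega;\C^3):\nu\cdot f=0,\ \Div f\in W^{1-1/p,p}(\p\Omega)\},\\
Y&=W^{1,p}_{\Div}(\Omega)=\{E\in W^{1,p}(\Omega;\C^3):\tr(E)\in X\}
\end{align*}
with their natural norms. Regularity and positivity of the coefficients are understood up to the boundary.

\begin{theorem}\label{thm:direct}
Let $\varepsilon,\mu\in C^1(\overline\Omega;\C)$ have positive real parts and let $\chi\in C^1(\overline\Omega;\C^3)$. Let $\omega>0$ lie outside a discrete set $\Sigma$ of resonant frequencies. For all sufficiently small $f=(f^\omega,f^{2\omega})\in X^2$, the system \eqref{eq:SHG} with $\tr(E^k)=f^k$ has exactly one solution $\bu=(E^\omega,H^\omega,E^{2\omega},H^{2\omega})$ in a fixed small ball about $0$ in $Y^4$. If $\bu_0$ is the solution with the same data and $\chi=0$, then
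\begin{equation}\label{eq:lin}
\|\bu\|_{Y^4}\le C\|f\|_{X^2},\qquad \|\bu-\bu_0\|_{Y^4}\le C\|f\|_{X^2}^2 .
\end{equation}
\end{theorem}

\subsection{Inverse problem}
For small $f$, Theorem~\ref{thm:direct} defines the \emph{admittance map}
\[
\Lambda_{\varepsilon,\mu,\chi}(f)=\big(\tr(H^\omega),\tr(H^{2\omega})\big).
\]
The main result is \cite[Theorem 2]{AZ2}, with the endpoint $p=6$ included.

\begin{theorem}\label{thm:main}
For $j=1,2$, let $\varepsilon_j,\mu_j\in C^3(\overline\Omega;\C)$ have positive real parts and let $\chi_j\in C^1(\overline\Omega;\C^3)$. Let $\omega>0$ be resonant for neither medium. If
\[
\Lambda_{\varepsilon_1,\mu_1,\chi_1}(f)=\Lambda_{\varepsilon_2,\mu_2,\chi_2}(f)
\]
for all sufficiently small $f\in X^2$, then $\varepsilon_1=\varepsilon_2$, $\mu_1=\mu_2$ and $\chi_1=\chi_2$ in $\Omega$.
\end{theorem}

The argument in \cite{AZ2} quotes \cite{OS} for $\varepsilon$ and $\mu$. For $\chi$, it multiplies three of the CGO solutions of \cite{OPS}. This calls for $L^p$ remainder estimates, several choices of phases and polarizations, and separate arguments for a curl and a divergence.

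We instead write $E=\nabla\phi+ikA$, $\mu H=\nabla\times A$ and compute with the potentials. A gauge condition gives one component of $A$, and by Lagrange's identity no other component enters the limit of $H_1\cdot H_2$. This limit determines $\chi$ in a few lines, from products of two solutions and $L^2$ estimates. The same solutions determine $\varepsilon$ and $\mu$. Because the data contain two frequencies, that step needs only the boundary values of $\varepsilon$ and an energy identity, and no unique continuation. The only result on Maxwell's equations that we quote is the solvability of the linear direct problem (Lemma~\ref{lem:linear}).

Several ingredients are borrowed. The equations for $(\phi,A)$ are, up to normalization, a $4\times4$ block of the system in \cite{OS}, and verifying the gauge condition by uniqueness is also an idea from there. The Fourier series inverse is H\"ahner's \cite{Ha}. Holding one of three solutions fixed is a device used in \cite{LLLS,Lu}. Boundary determination by singular solutions follows Alessandrini \cite{Al}; stronger boundary results for Maxwell's equations are in \cite{JM,CLLZ,WY}. Identity \eqref{eq:Fourier} is a weak form of an equation known from the linear theory \cite{OS,KSU,CZ}. What we add is the evaluation of products through the gauge condition, the resulting direct derivation of \eqref{eq:Fourier}, and the use of the second frequency.

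Section~\ref{sec:direct} contains the standard proof of Theorem~\ref{thm:direct}. Section~\ref{sec:asymp} extracts two integral identities from the admittance map, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Well-posedness for small data}\label{sec:direct}

\begin{lemma}\label{lem:linear}
Let $\varepsilon,\mu\in C^1(\overline\Omega;\C)$ have positive real parts. There is a discrete set $\Sigma_0\subset\C$ such that, for $k\notin\Sigma_0$, $f\in X$ and $J_m,J_e\in W^{1,p}(\Omega;\C^3)$, the problem
\[
\nabla\times E-ik\mu H=J_m,\qquad \nabla\times H+ik\varepsilon E=J_e,\qquad \tr(E)=f
\]
has a unique solution $(E,H)\in Y^2$, which depends continuously on $(f,J_m,J_e)$. If $f=0$, then
\begin{equation}\label{eq:L2}
\|E\|_{L^2}+\|H\|_{L^2}\le C\big(\|J_m\|_{L^2}+\|J_e\|_{L^2}\big).
\end{equation}
\end{lemma}

Estimate \eqref{eq:L2} belongs to the classical Fredholm theory in $H(\operatorname{curl})$; see \cite{Mo}, and \cite[Theorem 1.2]{As} for this form. The $W^{1,p}$ statement is deduced from that theory in \cite[Theorems 3.1 and 3.2]{AZ1}. We call $\omega$ resonant if $\omega$ or $2\omega$ lies in $\Sigma_0$, so that $\Sigma=\Sigma_0\cup\frac12\Sigma_0$.

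\subsection*{Proof of Theorem~\ref{thm:direct}}
Since $p>3$, the space $W^{1,p}(\Omega)$ is an algebra. By Lemma~\ref{lem:linear}, the boundary value problem is therefore equivalent to $\bu=\bu_0+B(\bu,\bu)$, where $\|\bu_0\|\le C\|f\|$ and $B$ is a real-bilinear map on $Y^4$ with norm at most some $M>0$. If $\|\bu_0\|\le1/(8M)$, the right side maps the closed ball of radius $1/(4M)$ to itself with Lipschitz constant $1/2$. Its fixed point satisfies $\|\bu\|\le2\|\bu_0\|$ and $\|\bu-\bu_0\|\le M\|\bu\|^2$. \qed

\section{Asymptotics and integral identities}\label{sec:asymp}

By a \emph{linear solution} for $(\varepsilon,\mu)$ at frequency $k$ we mean a pair $E,H\in W^{1,p}(\Omega;\C^3)$ with
\begin{equation}\label{eq:Maxwell}
\nabla\times E=ik\mu H,\qquad \nabla\times H=-ik\varepsilon E .
\end{equation}
Such a pair is bounded and satisfies $\nabla\cdot(\varepsilon E)=0$. It lies in $Y^2$, because $\Div\tr(E)=-\nu\cdot(\nabla\times E)$ and likewise for $H$. We shall also use \emph{duality}: if $(E,H)$ is a linear solution for $(\mu,\varepsilon)$, then $(H,-E)$ is one for $(\varepsilon,\mu)$.

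\begin{proposition}\label{prop:identities}
Assume the hypotheses of Theorem~\ref{thm:main}.

\noindent{\rm(a)} If $k\in\{\omega,2\omega\}$ and $(E_j,H_j)$ is a linear solution for $(\varepsilon_j,\mu_j)$ at frequency $k$, then
\begin{equation}\label{eq:id1}
\int_\Omega(\varepsilon_1-\varepsilon_2)E_1\cdot E_2\,dx=\int_\Omega(\mu_1-\mu_2)H_1\cdot H_2\,dx .
\end{equation}

\noindent{\rm(b)} Suppose also that $\varepsilon_1=\varepsilon_2$ and $\mu_1=\mu_2$. If $U_1,U_2,W$ are the electric fields of linear solutions at the frequencies $\omega,\omega,2\omega$, then
\begin{equation}\label{eq:id2}
\int_\Omega\big((\chi_1-\chi_2)\cdot W\big)\,(U_1\cdot U_2)\,dx=0 .
\end{equation}
\end{proposition}

\begin{proof}
Solve \eqref{eq:SHG} in both media with the same small data $f$, and denote the results by $E_j^k,H_j^k,P_j^k$. The differences $e=E_1^k-E_2^k$ and $h=H_1^k-H_2^k$ have zero tangential traces, and
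\begin{align*}
\nabla\times e-ik\mu_2h&=ik(\mu_1-\mu_2)H_1^k,\\
\nabla\times h+ik\varepsilon_2e&=-ik\big[(\varepsilon_1-\varepsilon_2)E_1^k+P_1^k-P_2^k\big].
\end{align*}
Take the dot product of the first line with $H_2$ and of the second with $E_2$, add, and integrate. The left side vanishes on integrating by parts, so
\[
\int_\Omega\big[(\varepsilon_1-\varepsilon_2)E_1^k+P_1^k-P_2^k\big]\cdot E_2\,dx=\int_\Omega(\mu_1-\mu_2)H_1^k\cdot H_2\,dx .
\]

For (a), take $f^k=s\,\tr(E_1)$ and let the other component of $f$ be zero. By \eqref{eq:lin}, $(E_1^k,H_1^k)=s(E_1,H_1)+O(s^2)$ and $P_j^k=O(s^2)$, uniformly in $\Omega$. Divide by $s$ and let $s\to0$.

For (b), take $k=2\omega$, $E_2=W$ and $f=(s\,\tr(U_1),0)$. Then $P_j^{2\omega}=s^2(U_1\cdot U_1)\chi_j+O(s^3)$. Dividing by $s^2$ and letting $s\to0$ gives \eqref{eq:id2} when $U_2=U_1$. Polarization gives the general case.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

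\subsection{Complex geometrical optics potentials}
For any function $\phi$ and vector field $A$, the fields
\begin{equation}\label{eq:potentials}
E=\nabla\phi+ikA,\qquad H=\mu^{-1}\nabla\times A
\end{equation}
satisfy the first equation in \eqref{eq:Maxwell}. We now choose $\phi$ and $A$ so that the second holds too. Square roots and logarithms are principal branches.

\begin{proposition}\label{prop:CGO}
Let $\varepsilon,\mu\in C^3(\overline\Omega;\C)$ have positive real parts and let $k>0$. For every $\zeta\in\C^3$ with $\zeta\cdot\zeta=-k^2$ and $|\zeta|$ large, there are potentials $\phi=e^{\zeta\cdot x}u$ and $A=e^{\zeta\cdot x}v$ in $H^3(\Omega)$ for which \eqref{eq:potentials} is a linear solution and
\begin{equation}\label{eq:CGO}
\|u-\varepsilon^{-1/2}\|_{H^1(\Omega)}+\|v\|_{H^1(\Omega)}+\|\zeta\cdot v+ik\mu\varepsilon^{1/2}\|_{L^2(\Omega)}\le C|\zeta|^{-1},
\end{equation}
with $C$ independent of $\zeta$.
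\end{proposition}

\begin{proof}
Extend $\varepsilon,\mu$ to $C^3$ functions on $\R^3$ that have positive real parts and equal $1$ outside a compact subset of a ball $\{|x|<R\}\supset\overline\Omega$.

\smallskip\noindent\emph{Step 1: equations for the potentials.} Put
\[
g=\mu\nabla\cdot(\mu^{-1}A)+ik\varepsilon\mu\phi ,
\]
so that $g=0$ is the Lorenz gauge in a homogeneous medium. Then
\begin{align}
\varepsilon^{-1}\nabla\cdot(\varepsilon E)-ikg&=\varepsilon^{-1}\nabla\cdot(\varepsilon\nabla\phi)+k^2\varepsilon\mu\phi+ik\nabla(\log\varepsilon+\log\mu)\cdot A,\label{eq:Gauss}\\
\nabla g-\mu(\nabla\times H+ik\varepsilon E)&=\mu\nabla\cdot(\mu^{-1}\nabla A)+(k^2\varepsilon\mu-\nabla^2\log\mu)A+ik\phi\nabla(\varepsilon\mu).\label{eq:Ampere}
\end{align}
Here $\nabla^2$ is the Hessian and $\nabla\cdot(\mu^{-1}\nabla A)$ is taken componentwise. The first identity is the product rule. For the second, set $m=\nabla\log\mu$, write
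\[
g=\nabla\cdot A-m\cdot A+ik\varepsilon\mu\phi,\qquad \mu\nabla\times H=\nabla(\nabla\cdot A)-\Delta A-m\times(\nabla\times A),
\]
and use $\nabla(m\cdot A)=(m\cdot\nabla)A+(A\cdot\nabla)m+m\times(\nabla\times A)$.

We require the right sides of \eqref{eq:Gauss} and \eqref{eq:Ampere} to vanish. Apply Liouville's identity
\begin{equation}\label{eq:Liouville}
\gamma^{-1/2}\nabla\cdot(\gamma\nabla\psi)=\Big(\Delta-\frac{\Delta\gamma^{1/2}}{\gamma^{1/2}}\Big)(\gamma^{1/2}\psi)
\end{equation}
with $\gamma=\varepsilon$ and with $\gamma=\mu^{-1}$. The requirement becomes
\begin{equation}\label{eq:Schr}
(\Delta+k^2)Z=QZ,\qquad Z=(\varepsilon^{1/2}\phi,\ \mu^{-1/2}A),
\end{equation}
where the $4\times4$ matrix $Q$ is of class $C^1$ and has compact support in the ball.

\smallskip\noindent\emph{Step 2: solution by Fourier series.} Rotate coordinates so that $\Re\zeta$ is parallel to $\mathbf e_1$, and let $K=(-R,R)^3$. Let $H^s_\#$ be the space of $H^s_{\rm loc}(\R^3)$ functions that are $2R$-antiperiodic in $x_1$ and $2R$-periodic in $x_2,x_3$, regarded as functions on $K$. It contains $C^s_c(K)$, and multiplication by a $C^s$ function that is constant near $\p K$ is bounded on it. The functions $e^{i\eta\cdot x}$ with $\eta\in\frac\pi R(\Z^3+\frac12\mathbf e_1)$ form an orthogonal basis. The operator
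\[
\Delta_\zeta=e^{-\zeta\cdot x}(\Delta+k^2)e^{\zeta\cdot x}=\Delta+2\zeta\cdot\nabla
\]
multiplies $e^{i\eta\cdot x}$ by $-|\eta|^2+2i\zeta\cdot\eta$. The imaginary part of this number has modulus $2|\Re\zeta||\eta_1|\ge\pi|\Re\zeta|/R$, and $|\zeta|^2=2|\Re\zeta|^2+k^2$. Hence, for $|\zeta|$ large, $\Delta_\zeta:H^{s+2}_\#\to H^s_\#$ is bijective and
\begin{equation}\label{eq:Hahner}
\|\Delta_\zeta^{-1}\|_{H^s_\#\to H^s_\#}\le C|\zeta|^{-1},\qquad s=0,1 .
\end{equation}

Let $b=-ik\overline\zeta/|\zeta|^2$, so that $\zeta\cdot b=-ik$, and let $c=(1,b)\in\C^4$. By \eqref{eq:Hahner}, a Neumann series solves $r=\Delta_\zeta^{-1}Q(c+r)$ with $\|r\|_{H^1_\#}\le C/|\zeta|$. This equation also shows that $r\in H^3_\#$. Now $Z=e^{\zeta\cdot x}(c+r)$ solves \eqref{eq:Schr} in $K$. Its amplitudes, given by $(\varepsilon^{1/2}u,\mu^{-1/2}v)=c+r$, lie in $H^3$ and obey the first two bounds in \eqref{eq:CGO}.

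\smallskip\noindent\emph{Step 3: the gauge condition.} By \eqref{eq:Gauss} and \eqref{eq:Ampere} we have
\begin{equation}\label{eq:defect}
\nabla\cdot(\varepsilon E)=ik\varepsilon g,\qquad \nabla\times H+ik\varepsilon E=\mu^{-1}\nabla g .
\end{equation}
Taking the divergence of the second equation gives $\nabla\cdot(\mu^{-1}\nabla g)+k^2\varepsilon g=0$. By \eqref{eq:Liouville}, the function $w=\mu^{-1/2}e^{-\zeta\cdot x}g$ then satisfies $\Delta_\zeta w=qw$, with $q$ bounded and independent of $\zeta$. Moreover,
\begin{equation}\label{eq:gauge}
e^{-\zeta\cdot x}g=\zeta\cdot v+ik\varepsilon\mu u+\mu\nabla\cdot(\mu^{-1}v).
\end{equation}
The contribution of $r$ to the right side lies in $H^2_\#$. That of $c$ is $C^2$ and equals $\zeta\cdot b+ik=0$ near $\p K$. Thus $w\in H^2_\#$, and \eqref{eq:Hahner} gives $\|w\|_{L^2}\le C|\zeta|^{-1}\|w\|_{L^2}$. So $g=0$ for $|\zeta|$ large.

Now \eqref{eq:defect} gives the second equation in \eqref{eq:Maxwell}, and \eqref{eq:gauge} gives the third bound in \eqref{eq:CGO}. Finally, $E,H\in H^2(\Omega)\subset W^{1,p}(\Omega)$.
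\end{proof}

\subsection{Products of two solutions}
Fix $\xi\in\R^3$ and orthonormal vectors $\theta,\theta'\in\R^3$ perpendicular to $\xi$. For large $\tau$ set
\begin{equation}\label{eq:zeta}
\zeta_{1,2}=\tfrac i2\xi\pm\Big(\tau\theta+i\sqrt{\tau^2+k^2-|\xi|^2/4}\;\theta'\Big).
\end{equation}
Then $\zeta_j\cdot\zeta_j=-k^2$ and $\zeta_1+\zeta_2=i\xi$, so $\zeta_1\cdot\zeta_2=k^2-|\xi|^2/2$. Given any two pairs $(\varepsilon_j,\mu_j)$ as in Proposition~\ref{prop:CGO}, apply it to $(\varepsilon_j,\mu_j)$ and $\zeta_j$, and mark the resulting objects with the index $j$. Write $\alpha_j=\varepsilon_j^{1/2}$.

\begin{lemma}\label{lem:products}
As $\tau\to\infty$, the following limits hold in $L^1(\Omega)$:
\begin{align}
H_1\cdot H_2&\to k^2\alpha_1\alpha_2\,e^{i\xi\cdot x},\label{eq:HH}\\
\alpha_1E_1\cdot A_2+\alpha_2E_2\cdot A_1&\to ik(\mu_1\alpha_1+\mu_2\alpha_2)\,e^{i\xi\cdot x},\label{eq:EA}\\
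\phi_2E_1+\phi_1E_2&\to\nabla\big(e^{i\xi\cdot x}/(\alpha_1\alpha_2)\big).\label{eq:phiE}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:CGO}, $u_j\to\alpha_j^{-1}$ and $v_j\to0$ in $H^1$, while $\zeta_j\times v_j$ is bounded in $L^2$. Since $\zeta_1+\zeta_2=i\xi$, we also have
\[
\zeta_1\cdot v_2\to ik\mu_2\alpha_2,\qquad \zeta_2\cdot v_1\to ik\mu_1\alpha_1\qquad\text{in }L^2 .
\]
Now $\mu_jH_j=e^{\zeta_j\cdot x}(\zeta_j\times v_j+\nabla\times v_j)$, and Lagrange's identity gives
\[
(\zeta_1\times v_1)\cdot(\zeta_2\times v_2)=(\zeta_1\cdot\zeta_2)(v_1\cdot v_2)-(\zeta_1\cdot v_2)(\zeta_2\cdot v_1)\to k^2\mu_1\mu_2\alpha_1\alpha_2 .
\]
This proves \eqref{eq:HH}. The limit \eqref{eq:EA} follows from $E_j=e^{\zeta_j\cdot x}(u_j\zeta_j+\nabla u_j+ikv_j)$. Lastly, the left side of \eqref{eq:phiE} equals $\nabla(e^{i\xi\cdot x}u_1u_2)+ike^{i\xi\cdot x}(u_2v_1+u_1v_2)$.
\end{proof}

\subsection{Part I: the permittivity and the permeability}
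From now on we assume the hypotheses of Theorem~\ref{thm:main}, and $k\in\{\omega,2\omega\}$.

\begin{lemma}\label{lem:boundary}
We have $\varepsilon_1=\varepsilon_2$ on $\p\Omega$.
\end{lemma}

\begin{proof}
Let $x_0\in\p\Omega$ and $d(x)=|x-x_0-t\nu(x_0)|$. For small $t>0$ we have $d\ge t$ in $\Omega$. Hence $|x-x_0|\le2d$ there, and $\int_\Omega d^{-n}dx=O(t^{3-n})$ for $n>3$. Consider the real dipole fields
\[
F=\nabla\times(d^{-1}\mathbf e_1),\qquad G=\nabla\times F=\nabla\p_1d^{-1}.
\]
They satisfy $|F|\le d^{-2}$ and $d^{-3}\le|G|\le2d^{-3}$. As $\Omega$ contains the ball of radius $t$ about $x_0-t\nu(x_0)$, the quantity $\|G\|_{L^2}^2$ is comparable to $t^{-3}$.

The pair $(G,-ik\varepsilon_j(x_0)F)$ solves \eqref{eq:Maxwell} for $(\varepsilon_j,\mu_j)$ up to the sources
\[
J_m=-k^2\mu_j\varepsilon_j(x_0)F,\qquad J_e=ik(\varepsilon_j-\varepsilon_j(x_0))G,
\]
both of which are $O(d^{-2})$. Let $(E_j,H_j)$ be the linear solution with $\tr(E_j)=\tr(G)$. Applying \eqref{eq:L2} to the difference of the two pairs, we get $\|E_j-G\|_{L^2}+\|H_j\|_{L^2}=O(t^{-1/2})$. Therefore \eqref{eq:id1} gives $\int_\Omega(\varepsilon_1-\varepsilon_2)|G|^2dx=O(t^{-2})$. Since also $\int_\Omega|x-x_0||G|^2dx=O(t^{-2})$, we obtain $(\varepsilon_1-\varepsilon_2)(x_0)=O(t)$. Let $t\to0$.
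\end{proof}

Put $\rho=\alpha_1/\alpha_2$, so that $\rho=1$ on $\p\Omega$. For the solutions of Lemma~\ref{lem:products}, the vector field
\[
(1-\rho^{-1})\phi_2\,\varepsilon_1E_1+(\rho-1)\phi_1\,\varepsilon_2E_2
\]
vanishes on $\p\Omega$. Because $\nabla\cdot(\varepsilon_jE_j)=0$ and $\nabla\phi_j=E_j-ikA_j$, its divergence is
\[
(\varepsilon_1-\varepsilon_2)E_1\cdot E_2-ik(\alpha_1-\alpha_2)(\alpha_1E_1\cdot A_2+\alpha_2E_2\cdot A_1)+\varepsilon_2\nabla\rho\cdot(\phi_2E_1+\phi_1E_2).
\]
This has integral zero. Rewrite the integral of the first term by \eqref{eq:id1}, let $\tau\to\infty$, and apply Lemma~\ref{lem:products}. Since
\[
(\mu_1-\mu_2)\alpha_1\alpha_2+(\alpha_1-\alpha_2)(\mu_1\alpha_1+\mu_2\alpha_2)=\varepsilon_1\mu_1-\varepsilon_2\mu_2,
\]
the result is
\begin{equation}\label{eq:Fourier}
k^2\int_\Omega(\varepsilon_1\mu_1-\varepsilon_2\mu_2)e^{i\xi\cdot x}\,dx+\int_\Omega\varepsilon_2\nabla\rho\cdot\nabla\Big(\frac{e^{i\xi\cdot x}}{\alpha_1\alpha_2}\Big)dx=0,\qquad\xi\in\R^3 .
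\end{equation}

This holds for both $k=\omega$ and $k=2\omega$, so each integral vanishes. The Fourier transform is injective on compactly supported distributions, and therefore
\[
\varepsilon_1\mu_1=\varepsilon_2\mu_2,\qquad \nabla\cdot(\varepsilon_2\nabla\rho)=0\qquad\text{in }\Omega .
\]
Multiplying the second equation by $\overline\rho-1$ and integrating by parts gives $\int_\Omega\varepsilon_2|\nabla\rho|^2dx=0$. Since $\Re\varepsilon_2>0$, we have $\rho\equiv1$. Thus $\varepsilon_1=\varepsilon_2=:\varepsilon$ and $\mu_1=\mu_2=:\mu$.

\subsection{Part II: the susceptibility}
Apply \eqref{eq:HH} with $k=\omega$ and with both pairs of coefficients equal to $(\mu,\varepsilon)$. By duality, the resulting magnetic fields are electric fields $U_1,U_2$ for $(\varepsilon,\mu)$, and
\[
U_1\cdot U_2\to\omega^2\mu\,e^{i\xi\cdot x}\qquad\text{in }L^1(\Omega).
\]
Insert them in \eqref{eq:id2}, keeping the bounded field $W$ fixed. In the limit, the Fourier transform of $\mathbf 1_\Omega\,\mu\,(\chi_1-\chi_2)\cdot W$ vanishes. Hence
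\[
(\chi_1-\chi_2)\cdot W=0\quad\text{in }\Omega
\]
for the electric field $W$ of every linear solution at frequency $2\omega$.

Now take $W$ from Proposition~\ref{prop:CGO}, with $k=2\omega$ and $\zeta=\zeta_1$ as in \eqref{eq:zeta} for $\xi=0$. By \eqref{eq:CGO},
\[
\tau^{-1}e^{-\zeta\cdot x}W=\tau^{-1}(u\zeta+\nabla u+ikv)\to\varepsilon^{-1/2}(\theta+i\theta')\qquad\text{in }L^2(\Omega).
\]
So $(\chi_1-\chi_2)\cdot(\theta+i\theta')=0$ for every orthonormal pair $\theta,\theta'$. The vectors $\theta+i\theta'$ span $\C^3$, and we conclude that $\chi_1=\chi_2$. Theorem~\ref{thm:main} is proved. \qed

\begin{remark}
Theorem~\ref{thm:main} remains true if each medium has different $C^3$ coefficients $(\varepsilon_j,\mu_j)$ at $\omega$ and at $2\omega$. Part II is unchanged, and the last paragraph of Part I is replaced by the following form of the usual unique continuation step (compare \cite{CZ}).

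Fix $k$. The proof of Lemma~\ref{lem:boundary}, applied to the approximate solutions $(ik\mu_j(x_0)F,G)$, gives $\mu_1=\mu_2$ on $\p\Omega$. By duality, \eqref{eq:Fourier} then holds also with $\varepsilon$ and $\mu$ interchanged. Identity \eqref{eq:Fourier} says that $\p_\nu\rho=0$ on $\p\Omega$ and
\[
\alpha_1^{-1}\Delta\alpha_1-\alpha_2^{-1}\Delta\alpha_2=k^2(\varepsilon_1\mu_1-\varepsilon_2\mu_2)\qquad\text{in }\Omega .
\]
It follows that $z=(\varepsilon_1^{1/2}-\varepsilon_2^{1/2},\mu_1^{1/2}-\mu_2^{1/2})$, extended by zero, lies in $H^2(\R^3)$ and satisfies $|(\Delta+k^2)z|\le C|z|$. By \eqref{eq:Hahner}, $\|e^{-\zeta\cdot x}z\|_{L^2}\le C|\zeta|^{-1}\|e^{-\zeta\cdot x}z\|_{L^2}$, so $z=0$.
\end{remark}

\end{document}
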